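# Optimal rates for the quantum erasure channel with classical feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum capacity $Q_B$ of the erasure channel with backward classical communication has been open since 1997. The best known bounds are due to Leung, Lim and Shor (2009). We prove three converses that match their protocols in three settings.

- If the receiver reports only which qubits were erased, the quantum capacity is exactly $(1-p)^2$ for every erasure probability $p\le 1/2$.
- With arbitrary feedback, $Q_B\le(1-p)(2-p)/(2+p)$. This improves the known bound for every $0<p<1$ and gives $Q_B\sim(1-p)/3$ as $p\to1$.
- Among adaptive stabilizer protocols, the Leung–Lim–Shor rate is optimal for every $p$.

Each result covers the joint transmission of qubits and private bits. The exact value of $Q_B$ for unrestricted protocols at fixed $p$ remains open.

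## 1. Background

The qubit erasure channel delivers Alice's input to Bob with probability $q=1-p$. Otherwise it delivers the input to the environment, Eve. Bob and Eve both learn which happened. Throughout, $0<p<1$.

Bennett, DiVincenzo and Smolin [1] showed that its quantum capacity is $\max\{0,1-2p\}$ without assistance, and $q$ with two-way classical communication. They left open the capacity $Q_B$ when classical messages may travel only from Bob to Alice. Plain teleportation achieves $q/3$. Leung, Lim and Shor [2] proved

$$\max\Big\{q^2,\ \frac{q}{1+2p}\Big\}\ \le\ Q_B\ \le\ \frac{q}{1+p}.\tag{1}$$

To my knowledge, neither bound has been improved since. The two bounds differ for every $p$, and their ratio tends to $3/2$ as $p\to1$. The protocols in [2] are stabilizer protocols whose only feedback is the erasure flags. I know of no earlier converse stronger than (1), even under both restrictions.

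For classical messages without secrecy, the feedback capacity is $q$ [3], and the finite-blocklength optimum is also known [4]. For the private capacity $P_B$ with public feedback, the best upper bound I know of is the resulting $P_B\le q$.

**A classical analogue.** Günlü, Bloch, Schaefer and Yener [5], building on Ahlswede and Cai [6], use feedback to extract a secret key from past channel uses and spend it later as a one-time pad. Their converse limits the secret rate by two budgets. In the absence of channel states these are a key budget, $H(\text{Bob}\mid\text{Eve})$, and a reliability budget, $I(\text{Alice};\text{Bob})$.

Their use of feedback suggests an analogy with quantum communication, with entanglement as the key. Our converses resemble their accounting, with two differences. First, a quantum conditional entropy can be negative, so we pair two of them to get a nonnegative budget. Second, we couple the two budgets: an input that would inform Bob if delivered must cost key if lost. Czap, Prabhakaran, Fragouli and Diggavi [7] used a similar balance of key generation and consumption for classical erasure channels.

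## 2. Model and results

An $(n,m,k,\varepsilon)$ **protocol** works as follows. Alice receives $m$ qubits, maximally entangled with a reference $R_0$. She also receives a uniform $k$-bit message, of which the reference holds a copy $M$. Write $R=R_0M$. There is no initial entanglement between Alice and Bob, and no forward side channel.

Before each of the $n$ channel uses, Bob applies a quantum instrument to his memory and announces the outcome publicly. Alice then applies a channel, depending on all announcements so far, to produce the input qubit $S_t$. Memories are finite but arbitrarily large. We may assume that Bob announces every erasure flag, since Eve knows the flags and Alice can ignore them.

Let $F$ be the public transcript, $B$ Bob's memory, and $E$ the erased qubits. At the end Bob decodes $\hat R_0\hat M$ from $BF$. The final state must be within trace distance $\varepsilon$ of

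$$\Phi_{R_0\hat R_0}\otimes\overline\Phi_{M\hat M}\otimes\sigma_{EF}$$

for some state $\sigma$. Here $\Phi$ is maximally entangled and $\overline\Phi$ is a pair of equal uniform strings. For $k=0$ this is asymptotically equivalent to the usual entanglement-fidelity criterion, because $\Phi$ is pure.

A pair $(Q,P)$ is *achievable* if there are protocols with $n\to\infty$, $m/n\to Q$, $k/n\to P$ and $\varepsilon\to0$. The largest achievable $Q$ and $P$ are $Q_B$ and $P_B$. We also consider two subclasses.

- In an **acknowledgement protocol**, Bob announces the erasure flags and nothing else. Encoders and decoder are arbitrary.
- In a **stabilizer protocol**, all operations before the final decoder consist of $|0\rangle$ ancillas, Clifford unitaries, and Pauli measurements by Bob whose outcomes he announces. The circuits may depend arbitrarily on the transcript.

Define

$$\mathcal R(\beta)=\{(Q,P):\ Q,P\ge0,\ \ (1+2\beta)Q+(1+\beta)P\le q\},\qquad \beta^*=\min\Big\{\frac p{2q},\,p\Big\}.$$

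On the axis $P=0$, the lower bound in (1) corresponds to $\beta=\beta^*$ and the upper bound to $\beta=p/2$.

**Theorem 1 (acknowledgements).** For $p\le1/2$, the capacity region of acknowledgement protocols is exactly $\mathcal R(p/(2q))$. In particular, their quantum and private capacities are

$$Q_{\rm ack}=(1-p)^2,\qquad P_{\rm ack}=\frac{2(1-p)^2}{2-p}.$$

For $p\ge1/2$, the region is contained in $\mathcal R(1/2)$.

**Theorem 2 (arbitrary feedback).** Every achievable pair lies in $\mathcal R(p/(2-p))$. In particular,

$$Q_B\le\frac{(1-p)(2-p)}{2+p},\qquad P_B\le\frac{(1-p)(2-p)}{2}.$$

**Theorem 3 (stabilizer protocols).** For every $p$, the capacity region of stabilizer protocols is exactly $\mathcal R(\beta^*)$.

**Corollary.** For unrestricted protocols:

1. As $p\to1$, we have $Q_B/q\to1/3$ and $P_B/q\to1/2$. So generating key and spending it on teleportation or a one-time pad is optimal at high loss.
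2. $Q_B$ is at most $6/5$ times the lower bound in (1).
3. $Q_B<P_B<1-p$ for every $p$.

*Proof.* Compare Theorem 2 with the achievable region $\mathcal R(\beta^*)$. Both $\beta^*$ and $p/(2-p)$ tend to $1$, which gives the first claim.

The ratio of the bounds on $Q_B$ is $1+p^2/(2-p-p^2)$ for $p\le1/2$, and $1+2pq/(2+p)$ for $p\ge1/2$. Each is largest at $p=1/2$, where it equals $6/5$.

Finally,
$$Q_B\le \frac{q(2-p)}{2+p}<\frac q{1+p}\le P_B\le \frac{q(2-p)}2<q.\qquad\square$$

At $p=1/2$, for example, the known interval for $Q_B$ was $[1/4,\,1/3]$. It is now $[1/4,\,3/10]$, and the capacity is exactly $1/4$ in either subclass.

## 3. Preliminaries

Logarithms are binary. We use the chain rule, data processing, and the following standard facts for disjoint systems $S,U,V$.

- Strong subadditivity: $H(S|UV)\le H(S|U)$.
- Weak monotonicity: $H(S|U)+H(S|V)\ge0$, with equality if $SUV$ is pure.
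- Continuity [8]: if two states are within trace distance $\varepsilon$, their values of $H(S|U)$ differ by at most $2\varepsilon\log\dim S+2$.

**Purified form.** Represent the classical message by $2^{-k/2}\sum_j|j\rangle_M|j\rangle_K|j\rangle$. Alice works with the third register and stores $K$ untouched. The state is always symmetric under exchanging $K$ and $M$. Also, $M$ is classical in every marginal that omits $K$.

Dilate Alice's channels to isometries, and Bob's instruments to instruments with one Kraus operator per outcome. Each party keeps its own ancillas, so nothing new is announced. Let $A$ be everything Alice holds. Given the transcript, the state of $RABE$ is then pure at all times.

**Lemma 1.** Put $\delta=2\varepsilon(m+k)+2$. Just before decoding,

$$I(R;EF)\le\delta,\qquad I(R;B|F)\ge2m+k-2\delta,\qquad I(M;B|F)\ge k-2\delta.$$

*Proof.* The marginal of $R$ is exactly maximally mixed. In the ideal state, $I(R;EF)=0$, $I(R;\hat R_0\hat M)=2m+k$ and $I(M;\hat M)=k$. By continuity, the actual values are within $\delta$ of these.

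Data processing gives $I(R;BF)\ge2m+k-\delta$ and $I(M;BF)\ge k-\delta$. Now use the chain rule and $I(M;F)\le I(R;F)\le\delta$. $\square$

Along a sequence of protocols achieving a rate pair, $\delta=o(n)$.

## 4. Achievability

**Proposition.** The region $\mathcal R(\beta^*)$ is achievable by protocols that are both acknowledgement and stabilizer protocols.

The quantum schemes below are those of [2], based on Harrow's coherent teleportation [9]. The private schemes are standard dense coding and a recycled one-time pad. They are included for completeness.

*Proof.* Alice creates an ebit by sending halves of Bell pairs until one is acknowledged. This takes $1/q$ uses on average.

To send a qubit $|\psi\rangle$, she first uses one ebit and a local Clifford unitary to produce $\frac12\sum_{i,j}|ij\rangle_A\,X^iZ^j|\psi\rangle_B$. She continues in one of two ways.

- **Q1.** Controlled on $ij$, she applies $X^iZ^j$ to her half of an ebit and sends that half. She repeats with a new ebit after each erasure. On arrival, Bob reads $ij$ coherently and undoes the Pauli operator on the message and on his halves of the lost pairs. The two copies of $ij$ now form two ebits.
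- **Q2.** She sends computational-basis copies of $i$ until one arrives, and then does the same for $j$. Bob undoes $X^iZ^j$ coherently. Each bit that arrives at the first attempt leaves an ebit.

There are two corresponding ways to send private bits.

- **P1.** Alice sends two bits by dense coding, using a new ebit after each erasure. Eve receives only maximally mixed qubits.
- **P2.** Given an ebit $2^{-1/2}\sum_\kappa|\kappa\kappa\rangle$ and a bit $b$, Alice coherently prepares and sends $|b\oplus\kappa\rangle$ until it arrives. Bob recovers $b$ with a CNOT. If the first attempt succeeded, the ebit is intact. Otherwise it is discarded, and Eve holds only copies of a uniform bit.

The expected costs are as follows. The last column includes the channel uses needed to create the ebits.

| Scheme | Range | Payload | Direct uses | Net ebits spent | Total uses |
|---|---|---|---|---|---|
| Q1 | $p\le1/2$ | 1 qubit | $1/q$ | $p/q$ | $1/q^2$ |
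| P1 | $p\le1/2$ | 2 bits | $1/q$ | $1/q$ | $(2-p)/q^2$ |
| Q2 | $p\ge1/2$ | 1 qubit | $2/q$ | $2p-1$ | $(1+2p)/q$ |
| P2 | $p\ge1/2$ | 1 bit | $1/q$ | $p$ | $(1+p)/q$ |

Thus a qubit costs $(1+2\beta^*)/q$ uses and a private bit costs $(1+\beta^*)/q$ uses.

For a rate pair in the interior of $\mathcal R(\beta^*)$, first create the expected number of ebits plus a small linear reserve, and then run the schemes. By the strong law of large numbers, with probability tending to one the stock never runs out and the protocol finishes within $n$ uses. This event depends only on the flags. On it, the output is exactly correct and private. Boundary points follow by taking limits. $\square$

## 5. Proof of Theorem 1

The main step is a key budget that holds for each erasure pattern separately. It exchanges Eve's qubits for Bob's one at a time, in the manner of the Csiszár–Körner sum identity [10].

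Consider any state on $KRS_1\cdots S_n$ and disjoint sets $\mathcal B,\mathcal E\subseteq\{1,\dots,n\}$. Let $B$ and $E$ consist of the systems $S_t$ indexed by $\mathcal B$ and $\mathcal E$. Subscripts restrict the indices: for example, $B_{<t}$ consists of the $S_s$ with $s\in\mathcal B$ and $s<t$. Put

$$y_t=H(S_t|RB_{<t}),\qquad z_t=H(S_t|E_{<t}).$$

**Lemma 2.**
$$\sum_{t\in\mathcal B}(y_t+z_t)+\sum_{t\in\mathcal E}(y_t-z_t)\ \ge\ I(K;B)-I(K;E)-I(R;E).$$

*Proof.* Let $U_t=RB_{<t}E_{>t}$ and $V_t=E_{<t}B_{>t}$. The systems $S_t,U_t,V_t,K$ are disjoint.

As $t$ runs from $0$ to $n$, the entropy $H(RB_{\le t}E_{>t})$ runs from $H(RE)$ to $H(RB)$. Summing its increments gives

$$H(RB)-H(RE)=\sum_{t\in\mathcal B}H(S_t|U_t)-\sum_{t\in\mathcal E}H(S_t|U_t).\tag{2}$$

By the chain rule, the left side equals

$$H(B|R)-H(E)+I(R;E)=\sum_{t\in\mathcal B}y_t-\sum_{t\in\mathcal E}z_t+I(R;E).\tag{3}$$

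For $t\in\mathcal E$, strong subadditivity gives $H(S_t|U_t)\le y_t$. For $t\in\mathcal B$, weak monotonicity and then strong subadditivity give

$$H(S_t|U_t)\ge-H(S_t|KV_t)=I(K;S_t|V_t)-H(S_t|V_t)\ge I(K;S_t|V_t)-z_t.$$

Substituting these bounds and (3) into (2) yields

$$\sum_{t\in\mathcal B}(y_t+z_t)+\sum_{t\in\mathcal E}(y_t-z_t)+I(R;E)\ \ge\ \sum_{t\in\mathcal B}I(K;S_t|V_t).$$

Finally, $I(K;E_{\le t}B_{>t})$ runs from $I(K;B)$ to $I(K;E)$. Summing its increments gives

$$I(K;B)-I(K;E)=\sum_{t\in\mathcal B}I(K;S_t|V_t)-\sum_{t\in\mathcal E}I(K;S_t|V_t)\le\sum_{t\in\mathcal B}I(K;S_t|V_t).$$

The last two displays prove the lemma. $\square$

Now take an acknowledgement protocol. Bob's operations do not affect the feedback, so we may assume that he stores the received qubits until decoding.

Let $r=\min\{p,q\}$. Mark each time slot independently with probability $r/p$, and append the marks to $F$. They are independent of the protocol, so Lemma 1 still holds. Let $\mathcal B$ be the received slots and $\mathcal E$ the marked erased slots. If $p\le1/2$, then $\mathcal E$ contains every erased slot.

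For each value of $F$, define $y_t$ and $z_t$ as above, and put $x_t=H(S_t|B_{<t})$. Let $\bar x,\bar y,\bar z$ be the expected sums of these quantities over all $t$. Each $S_t$ is a qubit, so $\bar x\le n$ and $\bar z\le n$.

The state of $RS_1\cdots S_t$ is produced by Alice's first $t$ encoders. These depend only on the flags before time $t$, and later encoders do not change this marginal. Hence $x_t,y_t,z_t$ are functions of the flags and marks before time $t$. Independently of those, $t\in\mathcal B$ with probability $q$, and $t\in\mathcal E$ with probability $r$.

Average Lemma 2 over $F$. By Lemma 1, data processing, and the symmetry between $K$ and $M$,

$$(q+r)\bar y+(q-r)\bar z\ \ge\ k-4\delta.\tag{4}$$

For each value of $F$, the chain rule gives $I(R;B)=\sum_{t\in\mathcal B}(x_t-y_t)$. Averaging,

$$q(\bar x-\bar y)=I(R;B|F)\ \ge\ 2m+k-2\delta.\tag{5}$$

Multiply (5) by $1+r/q$, which is at most $2$, and add (4). The term $\bar y$ cancels:

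$$\Big(1+\frac rq\Big)(2m+k)+k-8\delta\ \le\ (q+r)\bar x+(q-r)\bar z\ \le\ 2qn.$$

The last step uses $q-r\ge0$. With $\beta=r/(2q)$, this reads

$$(1+2\beta)m+(1+\beta)k\le qn+4\delta.$$

So every achievable pair lies in $\mathcal R(r/(2q))$. For $p\le1/2$ this region is $\mathcal R(\beta^*)$, which the Proposition achieves. For $p\ge1/2$ it is $\mathcal R(1/2)$. $\blacksquare$

## 6. Proof of Theorem 2

If Bob measures his memory and reports the result, $B_{<t}$ and $E_{>t}$ need not exist at the same time. Lemma 2 then does not apply, so we use a budget that treats Bob's memory as a whole.

We split Eve into two halves, as in squashed-entanglement bounds [11, 12]. We then track a quantity that feedback cannot increase, as in [3]. The new ingredient is a pair of terms $I(R;BE_i)$, which pay in advance for retransmissions of data that Eve already holds.

Give each time slot an independent uniform label in $\{1,2\}$, drawn when the channel is used and appended to $F$. Let $E_i$ consist of the erased qubits with label $i$. The protocol ignores the labels, so Lemma 1 still holds.

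Set $\beta=p/(2-p)$. For a pure state on $RABE_1E_2$, define

$$\Psi=H(RB|E_1)+H(RB|E_2)+2I(R;B)+\beta\big[I(R;BE_1)+I(R;BE_2)\big].$$

We follow the average of $\Psi$ over the transcript. Initially $\Psi=2(m+k)$.

**Alice's isometries** do not change $\Psi$. The next input counts as part of $A$ until it is sent.

**Bob's instruments** do not increase $\Psi$ on average. By purity,

$$H(RB|E_1)+H(RB|E_2)=H(RB|E_1)-H(RB|AE_1)=I(A;RB|E_1).$$

Suppose the instrument maps $B$ to a new memory $B'$ and an outcome $Y$. The state given $Y$ is again pure. Data processing and the chain rule give

$$I(A;RB'|E_1Y)\le I(A;RB'Y|E_1)\le I(A;RB|E_1).$$

Likewise, if $V$ is $E_1$, $E_2$ or trivial,

$$I(R;B'V|Y)\le I(R;B'VY)\le I(R;BV).\tag{6}$$

**A channel use** increases $\Psi$ by at most $2q$ on average. Fix the past transcript, let $S$ be the input, and put $d_i=I(S;R|BE_i)$.

If Bob receives $S$, the change in $\Psi$ is

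$$H(S|RBE_1)+H(S|RBE_2)+2\big[H(S|B)-H(S|RB)\big]+\beta(d_1+d_2).$$

This is at most $2+\beta(d_1+d_2)$, because $H(S|RBE_i)\le H(S|RB)$ and $H(S|B)\le1$.

If $S$ joins $E_i$, the change is

$$-I(S;RB|E_i)+\beta d_i\le-(1-\beta)d_i,$$

because $I(S;RB|E_i)=I(S;B|E_i)+d_i$.

The three events have probabilities $q$, $p/2$ and $p/2$. The expected change is therefore at most

$$2q+\Big[q\beta-\frac p2(1-\beta)\Big](d_1+d_2)=2q,$$

by the choice of $\beta$.

**At the end,** the chain rule gives

$$H(RB|E_iF)=H(M|E_iF)+H(R_0B|E_iFM).$$

The first term is at least $k-\delta$ by Lemma 1. The second terms for $i=1,2$ have a nonnegative sum, by weak monotonicity applied to each value of the classical pair $(F,M)$. Also $I(R;BE_i|F)\ge I(R;B|F)$.

Comparing the initial and final averages of $\Psi$, we obtain

$$2(m+k)+2qn\ \ge\ 2(k-\delta)+(2+2\beta)(2m+k-2\delta).$$

Since $\beta\le1$, this gives $(1+2\beta)m+(1+\beta)k\le qn+5\delta$. $\blacksquare$

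## 7. Proof of Theorem 3

Achievability is the Proposition. For the converse, put $\beta=\beta^*$, so that $2q\beta\le p$ and $\beta\le p$.

We use the entropy formula for stabilizer states [13]. A set $W$ of qubits has $H(W)=|W|-\log|\mathcal S_W|$, where $\mathcal S_W$ is the group of stabilizers supported on $W$. In particular, all entropies are integers.

Let Eve treat each erased qubit in one of three ways:

- she puts it in a register $G$;
- she puts it in a register $D$;
- she measures a Pauli operator on it, appends the outcome to a classical record $C$, and puts the qubit in $D$.

Her choice, specified below, depends only on the current values of $F$ and $C$. She acts only on erased qubits, so her actions could all be postponed to the end. They do not alter the state of $RBF$, and $C$ is obtained by processing $EF$. Given $(F,C)$, the state of $RABGD$ is a pure stabilizer state.

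Define

$$\Theta=H(RBG|FC)+I(R;B|F)+\beta\,I(R;BC|F).$$

Initially $\Theta=m+k$, and Alice's circuits do not change it.

Bob's operations do not increase $\Theta$. The first term equals $H(AD|FC)$ by purity, and conditioning on a further outcome cannot increase it. The other two terms are handled as in (6).

Now consider a channel use with input $S$. If Bob receives it, $\Theta$ changes by

$$H(S|RBGFC)+H(S|BF)-H(S|RBF)+\beta I(S;R|BFC)\ \le\ 1+\beta I(S;R|BFC).$$

If $S$ is erased, $I(R;B|F)$ does not change. The changes in the other two terms are averages over the values of $(F,C)$.

Fix one such value. In the conditional state put $x=H(S|B)$ and $y=H(S|RB)$. These are integers with $-1\le y\le x\le1$. Let $\Delta$ be the change contributed by this value upon erasure. It is the average change in $H(RBG)$, plus $\beta I(R;Z|B)$ if Eve measures and obtains an outcome $Z$.

We claim that Eve can ensure

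$$q\beta(x-y)+p\Delta\le0.\tag{7}$$

*Case 1: $x=y$.* Eve puts $S$ in $D$. Then $\Delta=0$, and (7) holds.

*Case 2: $y=-1<x$.* Eve puts $S$ in $G$. Then $\Delta=H(S|RBG)\le y=-1$. The left side of (7) is at most $2q\beta-p\le0$.

*Case 3: $x=1$ and $y=0$.* By the entropy formula, $\mathcal S_{RBS}$ is strictly larger than $\mathcal S_{RB}$. So some stabilizer has the form $\sigma_S\otimes O_{RB}$, with $\sigma$ a nontrivial Pauli operator. Eve measures $\sigma$.

The outcome $Z$ is uniform, because $H(S)\ge x=1$. The two conditional states of $RBG$ lie in opposite eigenspaces of $O$, so they are orthogonal. Hence $H(RBG)$ falls by exactly $1$ on average. Also $I(R;Z|B)\le H(Z)=1$. Thus $\Delta\le\beta-1$, and the left side of (7) is at most $q\beta+p(\beta-1)=\beta-p\le0$.

These cases are exhaustive, so (7) holds. Averaging it over $(F,C)$ shows that each channel use increases $\Theta$ by at most $q$.

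At the end, $H(RBG|FC)\ge H(M|FC)\ge k-\delta$. The first inequality holds because $M$ is classical, and the second follows from Lemma 1 and data processing. Also $I(R;BC|F)\ge I(R;B|F)$. Therefore

$$m+k+qn\ \ge\ k-\delta+(1+\beta)(2m+k-2\delta).$$

This gives $(1+2\beta)m+(1+\beta)k\le qn+5\delta$. $\blacksquare$

## 8. What remains open

I have not determined $Q_B$ for unrestricted protocols at fixed $p$, nor the acknowledgement capacity for $p>1/2$.

The theorems do restrict any protocol that beats the Leung–Lim–Shor rate. It can gain at most 20 percent, and the relative gain vanishes as $p\to1$. It cannot be a stabilizer protocol. For $p\le1/2$, it must also feed back more than the erasure flags.
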